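\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\age}{age}

\title{Gorenstein terminal Fano varieties of large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every odd dimension $n\ge13$ we disprove Wang's conjecture on the
largest anticanonical volume of a Fano variety with Gorenstein terminal
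singularities. The counterexamples are $\bQ$-factorial of Picard number
one. Their volumes exceed the conjectured maximum by a factor that is
doubly exponential in $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex Fano variety of dimension $n$, that is, a normal
projective variety with $-K_X$ ample. Its \emph{volume} is the number
$\vol(X)=(-K_X)^n$. We are interested in the case when $X$ is terminal
and $K_X$ is Cartier. Terminal singularities are Cohen--Macaulay, so
such a variety is Gorenstein.

\begin{question}
What is the largest volume of a Gorenstein terminal Fano variety of
dimension $n$?
\end{question}

A largest value exists because of the following theorem.

\begin{theorem}[Birkar, \cite{Bir}]
Fano varieties of a fixed dimension with canonical singularities form a
bounded family.
\end{theorem}

Let $s_0=2$, $s_{k+1}=s_k(s_k-1)+1$ be Sylvester's sequence
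$2,3,7,43,\dots$. Here is some of what is known about the question and
its version for canonical singularities.
\begin{enumerate}
\item For $n=3$ the answer is $64$, since Gorenstein terminal Fano
  threefolds are smoothable \cite{Nam}. For Gorenstein canonical
  threefolds it is $72$ \cite{Pro}.
\item Sharp bounds for Gorenstein fourfolds of Picard number one are
  given by Bie and Yu \cite{BY}.
\item For canonical toric varieties of dimension $n\ge4$ the maximum is
  $2(s_{n-1}-1)^2$, by Balletti, Kasprzyk and Nill \cite{BKN}.
\item Kasprzyk \cite{Kas} classified the Gorenstein terminal weighted
  projective spaces of dimension at most $10$.
\end{enumerate}
In dimensions $5$, $7$ and $9$, the spaces of largest volume in
Kasprzyk's classification follow a pattern, which Wang extended to all
odd dimensions.

\begin{example}[Kasprzyk \cite{Kas}, Wang \cite{Wan}]\label{ex:wang}
Let $n=2k+1\ge5$ and $h=2(s_k-1)$. The weighted projective space
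\[
 W_n=\bP\Bigl(\frac h3,\frac h4,\frac h6,\
 \frac h{s_2},\frac h{2s_2},\ \dots,\
 \frac h{s_{k-1}},\frac h{2s_{k-1}},\ 1,1,1\Bigr)
\]
is Gorenstein and terminal, and $\vol(W_n)=2^{k+1}(s_k-1)^4$. The first
two are $W_5=\bP(4,3,2,1,1,1)$ and $W_7=\bP(28,21,14,12,6,1,1,1)$.
\end{example}

\begin{conjecture}[Wang, \cite{Wan}]\label{conj:wang}
For odd $n\ge5$, every Gorenstein terminal Fano variety $X$ of dimension
$n$ satisfies $\vol(X)\le\vol(W_n)$.
\end{conjecture}

We show that the conjecture fails in all but at most four of these
dimensions.

\begin{theorem}\label{thm:main}
Put $N_0=12$ and $N_{j+1}=N_j(N_j+1)$. For every $j\ge0$ there is a
$\bQ$-factorial Gorenstein terminal Fano variety $X_n$ of dimension
$n=2j+5$ and Picard number one with
\[
 \vol(X_n)=2^{j+2}N_j^3 .
\]
For $n\ge9$ one has
\[
 \frac{\vol(X_n)}{\vol(W_n)}>\frac12\cdot(1.37)^{2^{(n-9)/2}} .
\]
In particular, Conjecture~\ref{conj:wang} is false for every odd
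$n\ge13$.
\end{theorem}

Each $X_n$ is cut out in a weighted projective space by a quadratic form
of rank $5$. We do not decide the conjecture for $n=5,7,9,11$, and we do
not claim that the volumes in Theorem~\ref{thm:main} are the largest
possible.

Section~\ref{sec:construction} attaches a hypersurface to a suitable
decomposition of $1$ into unit fractions, and reads off its
discrepancies from the fractions. Section~\ref{sec:move} describes a
combinatorial move that produces new decompositions from old ones.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:odd}.
Section~\ref{sec:even} gives a companion series in even dimension. Its
member of dimension $8$ already has more than twice the volume of any
Gorenstein terminal weighted projective space of that dimension. In
Section~\ref{sec:why} we relate both series to the toric examples.

\section{From unit fractions to hypersurfaces}\label{sec:construction}

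By a \emph{list} we mean a sequence $(m_0,\dots,m_n)$ of positive
integers with $\sum 1/m_i=1$. Lists are the usual way to encode
Gorenstein weighted projective spaces, see \cite{Nil,Kas}. The
\emph{age} of an integer $t$ is
\begin{equation}\label{eq:age}
 \age(t)=\sum_{i=0}^n\Bigl\{\frac t{m_i}\Bigr\}
        =t-\sum_{i=0}^n\Bigl\lfloor\frac t{m_i}\Bigr\rfloor ,
\end{equation}
where the braces denote the fractional part. This is a nonnegative
integer. It depends only on $t$ modulo the least common multiple of the
$m_i$, and it vanishes only if all the $m_i$ divide $t$.

\begin{definition}\label{def:admissible}
Let $N$ be a positive even integer. A list $(m_0,\dots,m_n)$ is
\emph{$N$-admissible} if:
\begin{enumerate}
\item $m_{n-1}=N$ and $m_n=2N$.
\item The numbers $m_1,\dots,m_{n-1}$ divide $N$, while $m_0$ divides
  $2N$ but not $N$.
\item $\age(t)=1$ only if $t\equiv1$ or $t\equiv N\pmod{2N}$.
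\end{enumerate}
\end{definition}

Fix an $N$-admissible list. By (2), the number $c=2N/m_0$ is odd and
$m_0$ is divisible by $4$. In particular $c$ divides $N$.

For a vector $\gamma$ we write $|\gamma|$ for the sum of its
coordinates. Let $e_0,\dots,e_n$ be the standard basis of $\bZ^{n+1}$,
and put
\[
 \omega=\Bigl(\frac1{m_0},\dots,\frac1{m_n}\Bigr),\qquad
 \eta=\frac{e_0+e_n}2,\qquad
 \Lambda=\bZ^{n+1}+\bZ\omega .
\]
Note that $N\omega\equiv\eta$ modulo $\bZ^{n+1}$, so $\eta\in\Lambda$.

\begin{lemma}\label{lem:short}
Let $\gamma\in\Lambda$ be a nonzero vector with nonnegative coordinates
and $|\gamma|\le1$. Then $\gamma$ is one of
$\omega,\eta,e_0,\dots,e_n$.
\end{lemma}

\begin{proof}
If $\gamma$ is integral, it is one of the $e_i$. Otherwise
$\gamma=(\{t/m_i\})_i+\nu$, where $\age(t)\ge1$ and $\nu$ is a
nonnegative integral vector. Then $\nu=0$ and $\age(t)=1$, and
Definition~\ref{def:admissible}(3) gives $\gamma=\omega$ or
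$\gamma=\eta$.
\end{proof}

Let $\bP$ be the weighted projective space of dimension $n+1$ with
coordinates $x_1,\dots,x_{n-1},u,v,z$ of weights
\[
 \deg x_i=\frac N{m_i},\qquad \deg u=c,\qquad \deg v=1,\qquad
 \deg z=\frac{c+1}2 .
\]
All of these weights, except possibly the last one, divide $N$.

\begin{theorem}\label{thm:construction}
Let $g$ be a monomial in $x_1,\dots,x_{n-1}$ of weighted degree $c+1$
which is not a square. Let $X\subset\bP$ be the zero locus of
\[
 f=uv-z^2+g .
\]
Then:
\begin{enumerate}
\item $X$ is normal and $\bQ$-factorial, of dimension $n$ and Picard
  number one.
\item $-K_X$ is an ample Cartier divisor, and
  $\vol(X)=m_0m_1\cdots m_{n-1}$.
\item $X$ is terminal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The polynomial $f$ is irreducible, so $R=\bC[x_i,u,v,z]/(f)$ is a
domain. Since $g$ is not a square, $R/(u)$ is a domain too. Also
$R[u^{-1}]=\bC[x_i,z,u^{\pm1}]$. By Nagata's criterion $R$ is factorial.
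So $X=\operatorname{Proj}R$ is normal, and each of its prime divisors is
the zero set of one homogeneous element. This gives (1).

(2) Any $n$ of the $n+2$ weights have greatest common divisor $1$.
Indeed, they include one of $\deg x_{n-1}=1$ and $\deg v=1$, or else
they include the coprime numbers $c$ and $(c+1)/2$. So $\bP$ is well
formed and its singular locus has codimension at least $3$. Hence
adjunction holds in the form $K_X=(K_\bP+X)|_X$, and $-K_X$ corresponds
to $\cO_X(q)$, where
\[
 q=\sum_{i=1}^{n-1}\frac N{m_i}+c+1+\frac{c+1}2-(c+1)
  =\sum_{i=1}^{n-1}\frac N{m_i}+\frac N{m_0}+\frac N{m_n}=N .
\]
At every point of $X$ some coordinate other than $z$ is nonzero, and the
weight of that coordinate divides $N$. So $\cO_X(N)$ is an ample line
bundle. Its top self-intersection is
\[
 \frac{N^n\,(c+1)}{c\cdot\frac{c+1}2\cdot\prod_{i=1}^{n-1}(N/m_i)}
 =\frac{2N}c\prod_{i=1}^{n-1}m_i=m_0m_1\cdots m_{n-1}.
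\]

(3) We compute discrepancies by the toric method, as in \cite{Rei}. Let
$a\in\bZ^{n+2}$ be the vector of weights. The lattice of the fan of
$\bP$ is $\bZ^{n+2}/\bZ a$. Each of its points has a unique
representative
\[
 \beta=(\beta_1,\dots,\beta_{n-1},\beta_u,\beta_v,\beta_z)
 \in\bZ^{n+2}+\bQ a
\]
whose coordinates are nonnegative and not all positive. The rays of the
fan are generated by the standard basis vectors. For a monomial $\mu$
let $\beta(\mu)$ be its degree with respect to $\beta$, and put
\begin{equation}\label{eq:min}
 \beta(f)=\min\{\beta_u+\beta_v,\ 2\beta_z,\ \beta(g)\},\qquad
 A(\beta)=|\beta|-\beta(f).
\end{equation}
If $\beta$ is primitive, then $A(\beta)$ is the log discrepancy of the
toric divisor $E_\beta$ with respect to the pair $(\bP,X)$.

Choose a regular subdivision of the fan such that on each cone one of
the three terms in \eqref{eq:min} is minimal throughout. Let
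$\pi\colon\bP'\to\bP$ be the corresponding toric resolution. The linear
system spanned by $uv$, $z^2$ and $g$ has base point free moving part on
$\bP'$. All its members with three nonzero coefficients are translates
of each other by the torus. So, by Bertini's theorem, the strict
transform $X'$ of $X$ is smooth and transversal to all torus orbits. We
have
\[
 K_{X'}=(\pi|_{X'})^*K_X+\sum_\beta\bigl(A(\beta)-1\bigr)E_\beta|_{X'},
\]
where $\beta$ runs over the generators of the rays of the subdivision.

By transversality, every exceptional divisor of $X'\to X$ is a component
of $E_\beta\cap X'$ for a unique $\beta$, and this $\beta$ is not a
standard basis vector. Moreover, the minimum in \eqref{eq:min} is
attained at least twice. Indeed, otherwise two of the three generators
of the moving part vanish identically on $E_\beta$. The third then has
no zeros there, and $X'$ misses $E_\beta$.

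Thus it suffices to prove the following claim.

\smallskip
\emph{If $\beta\ne0$, the minimum in \eqref{eq:min} is attained at least
twice, and $A(\beta)\le1$, then $\beta$ is a standard basis vector.}
\smallskip

First, some coordinate of $\beta$ other than $\beta_z$ is zero. For if
$\beta_z=0$, then $\beta(f)=0$, and so $\beta_u+\beta_v=0$ or
$\beta(g)=0$. The weight of this coordinate divides $N$. Hence
$\beta\equiv(t/N)\,a$ modulo $\bZ^{n+2}$ for an integer $t$. Explicitly,
\begin{equation}\label{eq:congruences}
 \beta_i\equiv\frac t{m_i},\quad
 \beta_u\equiv\frac{2t}{m_0},\quad
 \beta_v\equiv\frac{2t}{m_n},\quad
 \beta_z\equiv\frac t{m_0}+\frac t{m_n}\pmod{\bZ}.
\end{equation}
In particular $\delta=\beta_u+\beta_v-2\beta_z$ is an integer. Define
nonnegative integers
\[
 k=\max\{0,\lceil\delta/2\rceil\},\qquad l=2k-\delta,
\]
and a vector $\gamma\in\bQ^{n+1}$ by
\[
 \gamma_0=\frac{\beta_u+l}2,\qquad
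 \gamma_i=\beta_i\quad(1\le i\le n-1),\qquad
 \gamma_n=\frac{\beta_v}2 .
\]
Then $\gamma_0+\gamma_n=\beta_z+k$. The vector $\gamma$ is nonnegative,
and it is nonzero because $\beta$ is.

By \eqref{eq:congruences}, the middle coordinates of $\gamma-t\omega$
are integers. Its first and last coordinates lie in $\frac12\bZ$ and
have an integral sum. So $\gamma-t\omega$ is congruent to $0$ or to
$\eta$ modulo $\bZ^{n+1}$, and $\gamma\in\Lambda$. Finally,
$k\le\max\{0,\delta\}$ gives
\[
 |\gamma|=\sum_{i=1}^{n-1}\beta_i+\beta_z+k
 \le|\beta|-\min\{\beta_u+\beta_v,\,2\beta_z\}
 \le A(\beta)\le1 .
\]
By Lemma~\ref{lem:short} there are three cases.

Suppose that $\gamma=\omega$. Then $\beta_u+l=2/m_0$ and
$\beta_z+k=1/m_0+1/m_n$ lie strictly between $0$ and $1$. So $k=l=0$,
and all coordinates of $\beta$ are positive. This is a contradiction.

Suppose that $\gamma=e_i$ with $1\le i\le n-1$. Then
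$\beta_u=\beta_v=\beta_z=0$, and $\beta$ is a standard basis vector.

Suppose that $\gamma$ is $e_0$, $e_n$ or $\eta$. Then
$\beta_1=\dots=\beta_{n-1}=0$, and $\beta_u,\beta_v,\beta_z$ are
integers. Now $\beta(g)=0$, so $\beta(f)=0$ and $|\beta|=A(\beta)\le1$.
Again $\beta$ is a standard basis vector. This proves the claim and the
theorem.
\end{proof}

\section{The splitting move}\label{sec:move}

To produce admissible lists, we apply the identity
$\frac1N=\frac1{N+1}+\frac1{N(N+1)}$ to the last two entries
simultaneously. The resulting pairs of denominators $p,2p$ are the ones
that appear in the examples of Kasprzyk and Wang. What we need is that
the move preserves Definition~\ref{def:admissible}.

\begin{lemma}\label{lem:move}
Let $(m_0,\dots,m_{n-2},N,2N)$ be an $N$-admissible list, and put
$p=N+1$. Then
\[
 (m_0,\dots,m_{n-2},\ p,\ 2p,\ Np,\ 2Np)
\]
is an $Np$-admissible list.
\end{lemma}

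\begin{proof}
We have $\frac1p+\frac1{Np}=\frac1N$ and
$\frac1{2p}+\frac1{2Np}=\frac1{2N}$, so the new sequence is a list.
Since $N$ is even, $p$ and $2p$ divide $Np$. The number $2Np/m_0=cp$ is
odd, so $m_0$ divides $2Np$ but not $Np$. This gives conditions (1) and
(2).

The new age function is
$\age'(t)=\age(t)+\epsilon_1(t)+\epsilon_2(t)$, where
\[
 \epsilon_1(t)=\Bigl\{\frac tp\Bigr\}+\Bigl\{\frac t{Np}\Bigr\}
   -\Bigl\{\frac tN\Bigr\},\qquad
 \epsilon_2(t)=\Bigl\{\frac t{2p}\Bigr\}+\Bigl\{\frac t{2Np}\Bigr\}
   -\Bigl\{\frac t{2N}\Bigr\}.
\]
Each of these two numbers is $0$ or $1$. Suppose that $\age'(t)=1$. Then
$\age(t)\le1$, so $t$ is congruent to $0$, $N$ or $1$ modulo $2N$. Note
that $p$ is coprime to $2N$.

Let $t\equiv0\pmod{2N}$. If $p$ divides $t$, then $\age'(t)=0$. If not,
then $\{t/p\}$ and $\{t/(2p)\}$ are positive, so
$\epsilon_1(t)=\epsilon_2(t)=1$ and $\age'(t)=2$. So this case does not
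occur.

Let $t\equiv N\pmod{2N}$. Then $\age(t)=1$, so $\epsilon_1(t)=0$. As
$\{t/N\}=0$, this forces $p$ to divide $t$. Hence
$t\equiv Np\pmod{2Np}$.

Let $t\equiv1\pmod{2N}$. Then $\epsilon_2(t)=0$, and $t$ is odd, so
\[
 0<\Bigl\{\frac t{2p}\Bigr\}\le\frac1{2N}<\frac2{2p}.
\]
Hence $t\equiv1\pmod{2p}$, and $t\equiv1\pmod{2Np}$.
\end{proof}

\begin{lemma}\label{lem:volume}
Start with an $N$-admissible list $(m_0,\dots,m_n)$ and apply the move
$j$ times, obtaining an $N'$-admissible list of length $n+2j+1$. The
product of all its entries but the last is
\[
 2^j\,(N'/N)^3\,m_0m_1\cdots m_{n-1}.
\]
\end{lemma}

\begin{proof}
One move multiplies $N$ by $p$. In the product it replaces the factor
$N$ by $p\cdot2p\cdot Np$, so it multiplies the product by $2p^3$.
\end{proof}

\section{Odd dimension: the list $(8,3,4,6,12,24)$}\label{sec:odd}

For this list, formula \eqref{eq:age} gives the following ages.
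\[
\begin{array}{c|cccccccccccc}
 t      &1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
 \age(t)&1&2&2&2&3&2&3&2&2&3&4&1
\end{array}
\]
\[
\begin{array}{c|ccccccccccc}
 t      &13&14&15&16&17&18&19&20&21&22&23\\ \hline
 \age(t)&2&3&3&2&3&2&3&3&3&4&5
\end{array}
\]
So the list is $12$-admissible.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:move} $j$ times. We get an $N_j$-admissible list
$(m_0,\dots,m_n)$ with $n=2j+5$, which still begins with $8,3,4,6$. Here
$c=N_j/4=\deg x_2$ and $\deg x_{n-1}=1$. So we may take $g=x_2x_{n-1}$
in Theorem~\ref{thm:construction}. The hypersurface
\[
 X_n=\{\,uv-z^2+x_2x_{n-1}=0\,\}
\]
is then a $\bQ$-factorial Gorenstein terminal Fano variety of Picard
number one. By Lemma~\ref{lem:volume},
\[
 \vol(X_n)=2^j\,(N_j/12)^3\cdot8\cdot3\cdot4\cdot6\cdot12
 =2^{j+2}N_j^3 .
\]

On the other hand, Example~\ref{ex:wang} with $k=j+2$ gives
$\vol(W_n)<2^{j+3}s_{j+2}^4$. We have $N_{j+1}\ge N_j^2$ and
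$s_{k+1}\le s_k^2$. Since $N_2=24492$ and $s_4=1807$, it follows that
for $j\ge2$
\begin{equation}\label{eq:growth}
 N_j^3\ge(24492^3)^{2^{j-2}},\qquad
 s_{j+2}^4\le(1807^4)^{2^{j-2}} .
\end{equation}
Finally,
\[
 \frac{24492^3}{1807^4}
 =\frac{14\,691\,723\,703\,488}{10\,661\,851\,032\,001}>1.37 .
\]
Therefore $\vol(X_n)/\vol(W_n)>\frac12(1.37)^{2^{j-2}}$. As
$1.37^4>3.5$, the ratio is greater than $1$ for $j\ge4$, that is, for
$n\ge13$.
\end{proof}

\begin{example}
One move gives the list $(8,3,4,6,13,26,156,312)$. The variety $X_7$ is
a hypersurface of degree $40$ in $\bP(52,39,26,12,6,1,39,1,20)$. Its
anticanonical sheaf is $\cO(156)$, and its volume is $30\,371\,328$.
This is still less than $\vol(W_7)=49\,787\,136$. The first ratios,
rounded to two decimal places, are
\[
\begin{array}{c|cccccc}
 n&5&7&9&11&13&15\\ \hline
 \vol(X_n)/\vol(W_n)&0.67&0.61&0.69&0.95&1.81&6.56
\end{array}
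\]
\end{example}

\begin{remark}
Since $\log(1807^4)<30$ and $\log1.37>0.31$, the estimates
\eqref{eq:growth} give $\vol(X_n)>\vol(W_n)^{1.01}$ for all large odd
$n$. Thus Conjecture~\ref{conj:wang} does not even predict the leading
term of the logarithm of the largest volume.
\end{remark}

\section{Even dimension: the list $(4,3,6,6,12)$}\label{sec:even}

\begin{theorem}\label{thm:even}
For every $k\ge2$ there is a $\bQ$-factorial Gorenstein terminal Fano
variety $X_{2k}$ of dimension $2k$ and Picard number one with
\[
 \vol(X_{2k})=2^{k-1}(s_k-1)^3 .
\]
\end{theorem}

\begin{proof}
For the list $(4,3,6,6,12)$, the ages of $t=1,\dots,11$ are
\[
 1,\ 2,\ 2,\ 2,\ 3,\ 1,\ 2,\ 2,\ 2,\ 3,\ 4 .
\]
So it is $6$-admissible, and $6=s_2-1$. After $k-2$ moves we have an
$N$-admissible list $(m_0,\dots,m_n)$ with $n=2k$ and $N=s_k-1$. Here
$c=N/2=\deg x_1+\deg x_2$, so Theorem~\ref{thm:construction} applies
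with $g=x_1x_2x_{n-1}$. By Lemma~\ref{lem:volume} the volume is
$2^{k-2}(N/6)^3\cdot432=2^{k-1}N^3$.
\end{proof}

\begin{remark}
In Kasprzyk's classification \cite{Kas}, the largest volume in dimension
$8$ is $21\,781\,872\,000$, attained by
$\bP(140,105,84,60,15,10,4,1,1)$. Theorem~\ref{thm:even} gives
$\vol(X_8)=8\cdot1806^3=47\,124\,116\,928$. So a Gorenstein terminal
Fano eightfold of largest volume is not a weighted projective space.
\end{remark}

\section{Why a hypersurface?}\label{sec:why}

An $N$-admissible list also defines the Gorenstein weighted projective
space $Y=\bP(2N/m_0,\dots,2N/m_n)$. It has the same dimension and volume
as the variety $X$ of Theorem~\ref{thm:construction}. Exactly two of its
coordinates, $y_0$ and $y_n$, have odd weight. So $Y$ is singular in
codimension two, with transversal type $A_1$ along $y_0=y_n=0$, and it
is not terminal. There are two ways to get rid of this singularity.

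(1) One can stay among weighted projective spaces and replace the entry
$N$ of the list by the two entries $2N,2N$. This raises the dimension by
one and multiplies the volume by $4N$. Applied to the lists of
Section~\ref{sec:even}, it gives exactly the spaces $W_n$. Applied to
the initial list of Section~\ref{sec:odd}, it gives the sixfold
$\bP(8,6,4,3,1,1,1)$ of \cite{Kas}, from which we took that list.

(2) One can deform $Y$. The even part of its coordinate ring is
generated by $y_1,\dots,y_{n-1}$ together with $u=y_0^2$, $v=y_n^2$ and
$z=y_0y_n$. This identifies $Y$ with the hypersurface $uv=z^2$ in $\bP$,
and adding the monomial $g$ gives $X$. Deforming a toric variety by
perturbing a binomial equation in this way is a standard device, see
\cite{HP,Ilt}.

The second way does not raise the dimension. It therefore lets us use
the sequence $12,156,24492,\dots$ in odd dimensions, and the cubes of
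its terms outgrow the fourth powers of the terms of $6,42,1806,\dots$.

\end{document}
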